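\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}

\begin{document}

\title{Collapsing random 2-complexes in $k$ steps: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cohen, Farber and Kappeler gave conditions on $p$ under which a Linial--Meshulam random 2-complex does, or does not, collapse to a graph in at most $k$ steps. We give a short, self-contained proof of their theorem. Starting from a triangle which survives $k$ steps, we undo the steps and pick up one triangle at each. This produces a subcomplex too dense to occur in the random complex. Picking up a triangle along every free edge gives the optimal exponent as well.
\end{abstract}

\section{Introduction}

Erd\H{o}s and R\'enyi \cite{ER} found many thresholds in the evolution of a sparse random graph by counting small subgraphs. Linial and Meshulam \cite{LM} introduced a two-dimensional version of the random graph. Their random complex $Y\in G(\Delta_n^{(2)},p)$ has vertices $1,\dots,n$ and all $\binom n2$ edges, and it contains each of the $\binom n3$ triangles independently with probability $p=p(n)$. A property holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $n\to\infty$. We write $a_n\ll b_n$ when $a_n/b_n\to0$.

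One step of collapsing removes simultaneously all triangles having an edge which lies in no other triangle. The purpose of this paper is to give a simple proof of the main theorem of Cohen, Farber and Kappeler \cite{CFK}.

\begin{theorem}[\cite{CFK}]\label{main}
Fix $k\ge1$ and let $Y\in G(\Delta_n^{(2)},p)$.
\begin{enumerate}
\item[(a)] If $p\ll n^{-1-\frac{2}{k+1}}$, then a.a.s.\ $Y$ collapses to a graph in at most $k$ steps.
\item[(b)] If $p\gg n^{-1-\frac{1}{3\cdot2^{k-1}-1}}$, then a.a.s.\ $Y$ does not collapse to a graph in at most $k$ steps.
\end{enumerate}
\end{theorem}

One additional count shows that the exponent in (b) is the true one.

\begin{theorem}\label{sharp}
The conclusion of Theorem \ref{main}(a) holds whenever
\[
p\ll n^{-1-\frac{1}{3\cdot2^{k-1}-1}}.
\]
\end{theorem}

We claim no novelty for this statement. It was anticipated in \cite{CFK}, and a precise threshold for a prescribed number of steps is announced in the abstract of the later paper of Cohen, Costa, Farber and Kappeler \cite{CCFK}, whose proof we have not consulted.

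The proof of (a) in \cite{CFK} bounds the edge degrees by some $r$, develops a theory of collapsing paths and accessible boundaries, and derives from it a finite list of forbidden complexes for each $k$ and $r$. The closed members of the list are then treated using homology. Part (b) is deduced there from a general containment theorem and an inductive proof that a certain disc $S_k$ is balanced.

Much more is known when the number of steps is not prescribed. Costa, Farber and Kappeler \cite{CoFK} proved collapsibility for $p\ll n^{-1}$ by studying links and immersions. The range $p=c/n$ was settled by Aronshtam, Linial, \L uczak and Meshulam \cite{ALLM} and by Aronshtam and Linial \cite{AL}. Closest to our approach are the treatments of small strongly connected components by Chapman and Peled \cite{CP} and by Kogan \cite{Kog}. Kogan builds a component one simplex at a time, and so reproves collapsibility for $p=n^{-a}$ with $a>1$.

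Here the whole deterministic part of (a) is Lemma \ref{one}, a greedy choice of at most $k+1$ triangles. It needs no degree bound, list of obstructions, decomposition into components or homology. For (b) we keep the disc $S_k$ of \cite{CFK} and the classical second moment method \cite{ER,CoFK}. The induction is replaced by the remark that every triangle of $S_k$ brings a new vertex. Both theorems are proved at the end of the paper, and no result of the cited papers is assumed. Section \ref{secsharp} is needed only for Theorem \ref{sharp}.

\section{Collapsing a finite 2-complex}

\subsection{Definitions}

All complexes are finite, simplicial and of dimension at most two. We write $v(T)$ and $f(T)$ for the numbers of vertices and triangles of $T$. We call $T$ \emph{pure} if it is a nonempty union of triangles. An edge is \emph{free} in $T$ if exactly one triangle of $T$ contains it.

Put $Y^{(0)}=Y$. To obtain $Y^{(j+1)}$ from $Y^{(j)}$, delete every triangle which has a free edge, together with one of its free edges. Whichever edges are chosen, the following rule holds.
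\begin{itemize}
\item[$(*)$] \emph{A triangle of $Y^{(j)}$ belongs to $Y^{(j+1)}$ if and only if each of its edges lies in a second triangle of $Y^{(j)}$.}
\end{itemize}
The complex $Y$ \emph{collapses to a graph in at most $k$ steps} if $Y^{(k)}$ has no triangles.

\subsection{Reversing the collapses}

\begin{lemma}\label{one}
If $Y^{(k)}$ has a triangle, then $Y$ has a pure subcomplex $T$ with
\[
f(T)\le k+1\qquad\text{and}\qquad \frac{v(T)}{f(T)}\le 1+\frac2{k+1}.
\]
\end{lemma}

\begin{proof}
Let $T_0$ be a triangle of $Y^{(k)}$. Suppose that $i<k$ and that $T_i\subset Y^{(k-i)}$ is pure, with $i+1$ triangles and at most $i+3$ vertices.

If $T_i$ has no free edge, then each of its vertices lies in at least three of its triangles: take one triangle at the vertex, and a neighbour across each of its two edges at that vertex. Hence $3v(T_i)\le3f(T_i)$, and we stop with $T=T_i$.

Otherwise choose a free edge of $T_i$. By $(*)$ it lies in a second triangle of $Y^{(k-i-1)}$. Attach this triangle to obtain $T_{i+1}$, which has one more triangle and at most one more vertex. If we reach $T_k$, take $T=T_k$.
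\end{proof}

The count of triangles at a vertex of a complex without free edges also appears in \cite[Section 4]{ALLM}.

\subsection{The discs $S_k$}

As in \cite{CFK}, let $S_0$ be a triangle, and form $S_{i+1}$ from $S_i$ by coning each free edge to its own new vertex. Then $S_i$ has $3\cdot2^i$ free edges, so $S_k$ has $N_k=3\cdot2^k-2$ triangles and $N_k+2$ vertices. Put
\[
\alpha_k=1+\frac2{N_k}=1+\frac1{3\cdot2^{k-1}-1}.
\]

\begin{lemma}\label{disc}
{\rm (a)} Any $j\ge1$ triangles of $S_k$ together have at least $j+2$ vertices.

{\rm (b)} If $S_k\subset Y$, then $Y^{(k)}$ has a triangle.
\end{lemma}

\begin{proof}
(a) List the $j$ triangles in order of construction. The first has three vertices, and each later one has a vertex lying in none of its predecessors.

(b) Every edge of $S_i$ lies in two triangles of $S_{i+1}$. By $(*)$ and induction, $S_{k-j}\subset Y^{(j)}$ for $0\le j\le k$.
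\end{proof}

\subsection{The optimal ratio}\label{secsharp}

We now repeat the construction of Lemma \ref{one}, using all free edges at once.

\begin{lemma}\label{all}
If $k\ge1$ and $Y^{(k)}$ has a triangle, then $Y$ has a pure subcomplex $T$ with $f(T)\le4^k$ and $v(T)/f(T)\le\alpha_k$.
\end{lemma}

\begin{proof}
Let $T_0$ be a triangle of $Y^{(k)}$. Given $T_i\subset Y^{(k-i)}$ with $i<k$, use $(*)$ to choose a second triangle of $Y^{(k-i-1)}$ on each free edge of $T_i$. Let $T_{i+1}$ be the union of $T_i$ and the chosen triangles, which need not be distinct. Put $T=T_k$, and let $e_i$ and $f_i$ count the edges and triangles of $T_i$.

Clearly $f_k\le4^k$. Also $f_1=4$, since distinct triangles share at most one edge. Every edge of $T_{i+1}$ lies in a triangle of $T_{i+1}$, and those belonging to $T_i$ lie in at least two. Therefore
\begin{equation}\label{count}
3f_{i+1}\ge e_{i+1}+e_i.
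\end{equation}

List the triangles of $T$ in order of appearance, breaking ties arbitrarily. Each triangle after the first shares an edge with an earlier one. So either it brings one new vertex and two new edges, or it brings no new vertex, in which case we call it \emph{exceptional}. If there are $x$ exceptional triangles, then
\[
\frac{v(T)}{f(T)}=1+\frac{2-x}{f_k}.
\]
This proves the lemma when $x\ge2$, so assume $x\le1$.

An exceptional triangle $\sigma$ then brings at least one new edge. Indeed, let $w$ be its newest vertex. Since $\sigma\ne T_0$, this vertex was brought by an earlier triangle $\tau\neq T_0$. Before $\sigma$ is added, the only edges from $w$ to older vertices are the two edges of $\tau$ at $w$. As $\sigma\ne\tau$, one of the edges of $\sigma$ at $w$ is new.

Thus $e_i\ge2f_i+1-x$ for all $i$, and \eqref{count} gives
\[
f_{i+1}\ge2f_i+2-2x.
\]
Starting from $f_1=4$, we obtain $f_k\ge N_k$ if $x=0$, and $f_k\ge2^{k+1}>N_k/2$ if $x=1$. In both cases $(2-x)/f_k\le2/N_k$.
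\end{proof}

The step concerning $\sigma$ has a counterpart in Kogan's treatment of a simplex attached along its whole boundary \cite{Kog}. The general principle that sparseness forces fast peeling is familiar from cores of random hypergraphs; see, for example, \cite{Gao}.

\section{Collapsing a random 2-complex}

In this section $Y\in G(\Delta_n^{(2)},p)$.

\subsection{Small subcomplexes}

\begin{lemma}\label{first}
Fix $\alpha>0$ and $M\ge1$. If $p\ll n^{-\alpha}$, then a.a.s.\ $Y$ has no pure subcomplex $T$ with $f(T)\le M$ and $v(T)/f(T)\le\alpha$.
\end{lemma}

\begin{proof}
There are finitely many such $T$ up to isomorphism. Each occurs in $Y$ with probability at most $n^{v(T)}p^{f(T)}\le(n^\alpha p)^{f(T)}\to0$.
\end{proof}

\begin{lemma}\label{second}
Fix $k\ge 1$. If $p\gg n^{-\alpha_k}$, then a.a.s.\ $Y$ contains a copy of $S_k$.
\end{lemma}

\begin{proof}
Write $N=N_k$ and $v=N+2$. Let $X$ count the injections of the vertex set of $S_k$ into $\{1,\dots,n\}$ which send all triangles to triangles of $Y$. Then $\E X\sim n^vp^N$.

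Expand $\E X^2$ as a sum over pairs of injections. The pairs whose images of $S_k$ share no triangle contribute at most $(\E X)^2$. If the images share exactly $j\ge1$ triangles, then by Lemma \ref{disc}(a) they share at least $j+2$ vertices. There are $O(n^{2v-j-2})$ such pairs, and each contributes $p^{2N-j}$. By Chebyshev's inequality,
\[
\P(X=0)\le\frac{\E X^2-(\E X)^2}{(\E X)^2}
=O\Bigl(\sum_{j=1}^N\frac1{n^{j+2}p^j}\Bigr).
\]
For $1\le j\le N$ we have $j+2\ge\alpha_kj$, so $n^{j+2}p^j\ge(n^{\alpha_k}p)^j\to\infty$.
\end{proof}

\subsection{The threshold for $k$ steps}

\begin{proof}[Proof of Theorem \ref{main}]
(a) By Lemma \ref{first} with $\alpha=1+2/(k+1)$ and $M=k+1$, a.a.s.\ $Y$ has no subcomplex of the kind produced by Lemma \ref{one}. Hence a.a.s.\ $Y^{(k)}$ has no triangles.

(b) By Lemma \ref{second}, a.a.s.\ $Y$ contains a copy of $S_k$. Then $Y^{(k)}$ has a triangle, by Lemma \ref{disc}(b).
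\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Argue as in (a) with $\alpha=\alpha_k$ and $M=4^k$, using Lemma \ref{all} in place of Lemma \ref{one}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} L. Aronshtam and N. Linial, \emph{The threshold for $d$-collapsibility in random complexes}, Random Structures Algorithms \textbf{48} (2016), 260--269.

\bibitem{ALLM} L. Aronshtam, N. Linial, T. \L uczak and R. Meshulam, \emph{Collapsibility and vanishing of top homology in random simplicial complexes}, Discrete Comput. Geom. \textbf{49} (2013), 317--334; arXiv:1010.1400.

\bibitem{CP} M. Chapman and Y. Peled, \emph{Cocycle stability in permutations of random simplicial complexes}, arXiv:2509.21566 (2025).

\bibitem{CCFK} D. Cohen, A. Costa, M. Farber and T. Kappeler, \emph{Topology of random 2-complexes}, Discrete Comput. Geom. \textbf{47} (2012), 117--149.

\bibitem{CFK} D. C. Cohen, M. Farber and T. Kappeler, \emph{The homotopical dimension of random 2-complexes}, arXiv:1005.3383 (2010).

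\bibitem{CoFK} A. Costa, M. Farber and T. Kappeler, \emph{Topology of random 2-complexes}, arXiv:1006.4229 (2010).

\bibitem{ER} P. Erd\H{o}s and A. R\'enyi, \emph{On the evolution of random graphs}, Publ. Math. Inst. Hungar. Acad. Sci. \textbf{5} (1960), 17--61.

\bibitem{Gao} P. Gao, \emph{Analysis of the parallel peeling algorithm: a short proof}, arXiv:1402.7326 (2014).

\bibitem{Kog} J. V. Kogan, \emph{Collapsibility in multiparametric models of random simplicial complexes}, arXiv:2606.15276 (2026).

\bibitem{LM} N. Linial and R. Meshulam, \emph{Homological connectivity of random 2-complexes}, Combinatorica \textbf{26} (2006), 475--487.

\end{thebibliography}

\end{document}
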